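\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\vr}{\varrho}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\bS}{\mathbb S}
\newcommand{\io}{\int_\Omega}
\newcommand{\ib}{\int_{\partial\Omega}}
\newcommand{\Gi}{\Gamma_{\rm in}}
\newcommand{\Go}{\Gamma_{\rm out}}
\newcommand{\up}{u_\perp}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\vs}{\varsigma}
\newcommand{\vt}{\vartheta}

\title{\bf Unconditional stability of steady flows of slightly compressible viscous fluids in general domains with inflow/outflow boundary conditions}
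\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a compressible viscous fluid at low Mach number inherits the global stability of its incompressible limit. The fluid obeys a hard--sphere pressure law, occupies an arbitrary smooth bounded three-dimensional domain, and is driven by inflow, outflow, sliding walls and a volume force. The boundary velocity satisfies a non--grazing condition and the Leray--Hopf condition. If the incompressible steady flow meets the Reynolds--Orr energy criterion, then \emph{every} finite energy weak solution of the compressible system converges exponentially to one and the same steady state. In domains without Schiffer eigenfunctions, this holds at any Reynolds number at which the incompressible flow is linearly stable and is the global attractor.
\end{abstract}

{\small\noindent{\bf 2020 Mathematics Subject Classification:} (primary) 35Q30; (secondary) 35B40, 35D30, 76E05.
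\tableofcontents}

\section{Introduction}

An incompressible viscous fluid driven at a sufficiently low Reynolds number forgets its initial state, whatever the shape of the container. This is Serrin's theorem \cite{Se}. We establish its counterpart for the \emph{barotropic Navier--Stokes (NS) system}
\begin{align}
\partial_t\vr+\Div(\vr u)&=0,\label{p1}\\
R\big[\partial_t(\vr u)+\Div(\vr u\otimes u)\big]+K\nabla p(\vr)&=\Div\bS(\nabla u)+\vr f\label{p2}
\end{align}
in a bounded domain $\Omega\subset\mathbb R^3$ of class $C^\infty$. Here $\vr$ is the density, $u$ the velocity, $f\in C^\infty(\overline\Omega)$ a stationary force, $R>0$ the Reynolds number, and $K=R/{\rm Ma}^2$, where ${\rm Ma}$ is the Mach number. The stress is Newtonian,
\[
\bS(\nabla u)=\mu\big(\nabla u+\nabla^tu-\tfrac23\Div u\,\mathbb I\big)+\lambda\Div u\,\mathbb I,\qquad\mu>0,\ \lambda\ge0,\qquad \nu:=\tfrac43\mu+\lambda .
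\]
We prescribe a smooth boundary velocity that an incompressible flow can attain:
\begin{equation}\label{p3}
u|_{\partial\Omega}=u_B,\qquad\ib\up=0,\qquad\mbox{where }\up=u_B\cdot{\bf n}
\end{equation}
and ${\bf n}$ is the outer normal. Set $\Gi=\{\up<0\}$, $\Go=\{\up>0\}$. Two problems are treated together.
\begin{itemize}
\item {\bf Open flows.} If $\up\not\equiv0$, we require $\vr=1$ on $\Gi$. The initial mass is arbitrary.
\item {\bf Closed flows.} If $\up\equiv0$, the mass is conserved, and we require $\io\vr=|\Omega|$.
\end{itemize}
As $K\to\infty$ and $R\to R_*\ge0$, the stationary problem formally becomes
\begin{equation}\label{p4}
R_*V\cdot\nabla V+\nabla\Pi=\mu\Delta V+f,\qquad\Div V=0,\qquad V|_{\partial\Omega}=u_B .
\end{equation}

Convergence of arbitrarily large weak solutions is well understood when the limit is a fluid at rest, see Feireisl and Petzeltov\'a \cite{FP}, and \cite{FZZ,PS,SX} for exponential rates. B\v rezina, Feireisl, and Novotn\'y \cite{BFN1} treated rigid motions, and Feireisl, Lu, and Sun \cite{FLS} a weakly heated fluid. The work closest to ours is that of Feireisl, Gwiazda, and \'Swierczewska-Gwiazda \cite{FGS}. They proved unconditional stability of certain radial and planar flows with a small, strictly positive divergence; its sign is what damps the density. For general geometry and hard--sphere pressure, steady weak solutions \cite{FN18} and absorbing sets \cite{BFN2} are available, but we know of no theorem giving uniqueness of the steady state or convergence to it. Stability results for regular solutions are collected in Padula \cite{Pa}. Regular steady flows with inflow were constructed under smallness and geometric restrictions by Kweon and Kellogg \cite{KK} and by Plotnikov, Ruban, and Soko\l owski \cite{PRS}. Choe and Jin \cite{CJ} allowed large forces at low Mach number with no--slip conditions.

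Our result needs no symmetry and no sign of the divergence, and the Reynolds number need not be small. As in \cite{FGS}, we measure distances by the relative energy. Three further ingredients are needed. First, we construct a steady state whose velocity is Lipschitz uniformly in $K$, although its density has an inflow layer of width $1/K$ and may be discontinuous at the rims of the inlets. Second, we show that the dissipation controls the potential energy uniformly in $K$. The Bogovskii operator, used for this purpose in \cite{FZZ,PS}, does not detect the mean density; we recover it from a test function that solves the adjoint boundary layer problem at the outlet. Third, we normalize slowly decaying perturbations by their dissipation and show that they produce a nontrivial entire solution of the incompressible problem.

Section \ref{m} contains the definitions and the main results. The steady state is built in Section \ref{s}. Section \ref{r} provides the relative energy inequality, and Section \ref{o} the pressure estimates. Convergence is proved in Section \ref{c}.

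\section{Problem formulation, weak solutions, and main results}\label{m}

We write $\|\cdot\|_q$ for the norm in $L^q(\Omega)$, $\langle\cdot\rangle$ for the mean over $\Omega$, and $a(v,w)=\io\bS(\nabla v):\nabla w$. On $H^1_0$,
\begin{equation}\label{m0}
a(v,w)=\io\big(\mu\curl v\cdot\curl w+\nu\Div v\,\Div w\big).
\end{equation}
We fix a smooth function $d$, positive in $\Omega$ and equal to the signed distance to $\partial\Omega$ near $\partial\Omega$, and set $N=\nabla d$. Hardy's inequality $\|w/d\|_2\lesssim\|\nabla w\|_2$, $w\in H^1_0$, is used without comment.

\subsection{Weak formulation}

Let $\overline\vr$ be the maximal density (see Section \ref{eos}), and put
\[
P(\vr)=\vr\int_1^\vr\frac{p(z)}{z^2}\,{\rm d}z,\qquad H(\vr|z)=P(\vr)-P'(z)(\vr-z)-P(z).
\]
Fix a smooth solenoidal extension $B$ of $u_B$. Following \cite{FN,FGS}, we call $(\vr,u)$ a \emph{weak solution} if the following holds.
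\begin{itemize}
\item $0\le\vr<\overline\vr$, and $p(\vr)\in L^1(0,T;L^1)$, $u-B\in L^2(0,T;H^1_0)$ for every $T$. The density has a boundary value in $[0,\overline\vr]$ on $\Go$, and the value $1$ on $\Gi$.
\item Equation \eqref{p2} holds in distributions, and for every $\psi\in C^1(\overline\Omega)$
\begin{equation}\label{m1}
\ddt\io\vr\psi+\ib\vr\psi\up=\io\vr u\cdot\nabla\psi\quad\mbox{in }\mathcal D'(0,\infty).
\end{equation}
\item The energy $E=\io\big[\frac R2\vr|u-B|^2+KH(\vr|1)\big]$ satisfies $E_0:=E(0+)<\infty$ and
\begin{equation}\label{m2}
\ddt E+a(u,u-B)+K\int_{\Go}H(\vr|1)\up\le\io\vr\,(f-Ru\cdot\nabla B)\cdot(u-B)\quad\mbox{in }\mathcal D'(0,\infty).
\end{equation}
\end{itemize}
The definition does not depend on $B$, by the computation opening Section \ref{r}. Renormalization is not required.

\subsection{Pressure--density equation of state}\label{eos}

We consider the hard--sphere law, with $1<\overline\vr<\infty$:
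\begin{equation}\label{m3}
p\in C[0,\overline\vr)\cap C^2(0,\overline\vr),\quad p(0)=0,\quad p'>0,\quad p'(1)=1,\quad\lim_{\vr\to\overline\vr}p(\vr)=\infty .
\end{equation}
Convexity is not assumed. Uniformly for $z$ in compact subsets of $(0,\overline\vr)$ and $\vr\in[0,\overline\vr)$,
\begin{equation}\label{m4}
(\vr-z)^2\lesssim H(\vr|z),\qquad H(\vr|z)+\big|p(\vr)-p(z)-p'(z)(\vr-z)\big|\lesssim(\vr-z)\big(p(\vr)-p(z)\big).
\end{equation}
For the existence of weak solutions when $p\approx(\overline\vr-\vr)^{-\beta}$ with $\beta$ large enough, see \cite{CNY} and \cite[Chapter 9]{FN}. A positive total flux serves there to keep $\langle\vr\rangle$ away from $\overline\vr$. Under \eqref{p3}, such a bound follows on each finite time interval from \eqref{m2} and Jensen's inequality. We do not use the existence theory: our results concern every solution of the above class, however obtained.

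\subsection{Boundary data and incompressible steady solutions}

We impose the \emph{non--grazing condition}
\begin{equation}\label{G}
c\,|\nabla_\Gamma\up|^2\le u_B\cdot\nabla_\Gamma\up+C|\up|\quad\mbox{on }\partial\Omega\quad\mbox{for some }c,C>0,
\end{equation}
where $\nabla_\Gamma$ is the surface gradient. It prevents interior streamlines from touching the boundary. It holds if each component of $\partial\Omega$ is of one of the following types.
\begin{itemize}
\item $\up$ vanishes identically, or does not vanish at all.
\item \emph{Inlets and outlets in a wall:} $\up=a_+-a_-$, where $a_\pm\ge0$ are smooth with disjoint supports, and $u_B$ is normal on these supports. Indeed $|\nabla_\Gamma a_\pm|^2\lesssim a_\pm$.
\item $u_B\cdot\nabla_\Gamma\up>0$ wherever $\up=0$, as for a uniform stream on a positively curved outer boundary. This is a condition of the kind used in \cite{PRS}.
\end{itemize}
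The \emph{Leray--Hopf condition} asks that $B$ can be chosen so that
\begin{equation}\label{L}
R_*\overline\vr\io|\nabla B|\,|w|^2\le\tfrac14a(w,w)\quad\mbox{for all }w\in H^1_0 .
\end{equation}
It holds for small $R_*$. It holds for \emph{every} $R_*$ if the flux through each component of $\partial\Omega$ is zero, in particular if $\partial\Omega$ is connected, since Hopf's construction then gives $|\nabla B|\le\varepsilon d^{-2}$ for any $\varepsilon>0$; see \cite[Chapter IX]{Ga}.

Let $(V,\Pi)$ be a smooth solution of \eqref{p4}. Its solenoidal perturbations $v$, vanishing on $\partial\Omega$, solve
\begin{equation}\label{m5}
R_*\big[\partial_tv+V\cdot\nabla v+v\cdot\nabla V+\delta\,v\cdot\nabla v\big]+\nabla\Pi'=\mu\Delta v
\end{equation}
with $\delta=1$; the linearized problem is the case $\delta=0$. We call $V$ \emph{nondegenerate} if the linearized problem has no nonzero stationary solution. A weak solution $v\in L^\infty_{\rm loc}L^2\cap L^2_{\rm loc}H^1_0$ is a \emph{Leray--Hopf solution} if
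\begin{equation}\label{m6}
\frac{R_*}2\ddt\|v\|_2^2+\mu\|\nabla v\|_2^2+R_*\io v\cdot\nabla V\cdot v\le0\quad\mbox{in }\mathcal D'.
\end{equation}
We use either of two stability hypotheses. Each implies nondegeneracy.
\begin{itemize}
\item[\bf(E)] {\bf Energy stability.} $\mu\|\nabla v\|_2^2+R_*\io v\cdot\nabla V\cdot v>0$ for every nonzero solenoidal $v\in H^1_0$.
\item[\bf(S)] {\bf Global stability.} $R_*>0$, and:
\begin{itemize}
\item[(S1)] the solutions of the linearized problem decay exponentially in $L^2$;
\item[(S2)] the only Leray--Hopf solution in $L^\infty(\mathbb R;L^2)$ is $v=0$, that is, the weak global attractor is $\{V\}$;
\item[(S3)] no $z\ne0$ solves $-\Delta z=\omega^2z$ in $\Omega$, $\nabla z=0$ on $\partial\Omega$, with $\omega>0$.
\end{itemize}
\end{itemize}
Condition (S3) concerns only the domain. It was introduced into the low Mach number theory in \cite{DGLM}. By unique continuation and \cite{KN}, it holds whenever $\partial\Omega$ is not real analytic.

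\subsection{Main results}

Conditions \eqref{p3}, \eqref{m3}, and \eqref{G} are assumed throughout.

\begin{Theorem}[\bf Steady states]\label{T1}
Let $V$ be a nondegenerate solution of \eqref{p4}, $R_*\ge0$. There are $K_0,c,C>0$ such that, whenever
\begin{equation}\label{m7}
K\ge K_0,\qquad|R-R_*|\le1/K_0,
\end{equation}
the NS system has a stationary weak solution $(r,U)$, with $r$ continuous on $\Omega\cup\Gi\cup\Go$ and
\begin{equation}\label{m8}
|\nabla U|\le C,\qquad|r-1|+d\,|\nabla r|\le C/K,\qquad|\Div U|\le C\big(K^{-1/4}+e^{-cKd}\big).
\end{equation}
Moreover, $U\to V$ in $W^{1,4}$ as $K\to\infty$, $R\to R_*$.
\end{Theorem}

\begin{Theorem}[\bf Unconditional stability]\label{T2}
Suppose \eqref{L} and either {\rm(E)} or {\rm(S)}. There are $K_0,c,C>0$ such that, under \eqref{m7}, every weak solution of the NS system satisfies
\begin{equation}\label{m9}
\cE(t):=\io\Big[\frac R2\vr|u-U|^2+KH(\vr|r)\Big]\le Ce^{-c(t-t_0)}\quad\mbox{for a.a. }t\ge t_0:=C(1+E_0).
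\end{equation}
The constants $K_0,c,C$ are independent of the solution and of $K,R$. In particular, $(r,U)$ is the only stationary weak solution, and there is no other time periodic one.
\end{Theorem}

For $R_*=0$, both \eqref{L} and (E) hold automatically. This gives a result at fixed material parameters, with no stability hypothesis.

\begin{Corollary}[\bf Slow flows]\label{C1}
Consider the NS system with $R=K=1$, boundary velocity $\varepsilon u_B$, and force $\varepsilon f$. For all sufficiently small $\varepsilon>0$ there is exactly one stationary weak solution. Every weak solution converges to it in the relative energy at the rate $e^{-c\varepsilon t}$.
\end{Corollary}

Indeed, in the variables $\varepsilon t$ and $u/\varepsilon$ this is \eqref{p1}--\eqref{p3} with $R=\varepsilon$, $K=1/\varepsilon$.

Some stability hypothesis is necessary: if \eqref{p4} has two nondegenerate solutions, Theorem \ref{T1} yields two compressible steady states. Theorem \ref{T1} uses $p$ only near $\vr=1$, so it covers the isentropic law. For that law, changing $p$ at large densities shows that Theorem \ref{T2} applies to all solutions whose density, including its outflow value, stays below a prescribed constant less than the $\overline\vr$ in \eqref{L}. We do not know how to remove this proviso. The results of \cite{FGS} do not require a small Mach number and are not contained in ours.

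\section{Steady solutions}\label{s}

We prove Theorem \ref{T1}. In this section $o(1)$ refers to $K\to\infty$, $R\to R_*$. We work with the pressure $q=K(p(r)-p(1))$ and the effective viscous flux $G=q-\nu\Div U$, in the spirit of \cite{NP}. The equation of continuity determines $q$ from $G$, and the momentum equation determines $G$ from $q$. We use
\[
[G]=\sup_\Omega d^{3/4}|\nabla G|,\qquad\|q\|_*=\sup_\Omega\big(|q|+d|\nabla q|+d^{3/4}|N\times\nabla q|\big).
\]
The first quantity controls the $C^{1/4}(\overline\Omega)$ seminorm. The second leaves room for boundary layers.

Let $\mathcal U_A$ be the set of Lipschitz fields with
\[
U|_{\partial\Omega}=u_B,\qquad|\nabla U|\le A,\qquad|N\times\nabla(U-V)|\le Ad^{1/4}.
\]
Constants denoted by $C$ may depend on $A$, while those denoted by $C_0$ do not. We always take $K$ large in terms of $A$.

\subsection{Streamlines}

Let $\phi$ be a smooth extension of $-\up$ that is constant along the normals near $\partial\Omega$. For $U\in\mathcal U_A$, by \eqref{G},
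\begin{equation}\label{s1}
|U\cdot N-\phi|\le Cd,\quad|N\times\nabla(U\cdot N)|\le C(|\nabla\phi|+d^{1/4}),\quad-U\cdot\nabla\phi\ge c|\nabla\phi|^2-C(|\phi|+d).
\end{equation}
Let $Y(t)=Y(t,x)$ solve $\dot Y=-U(Y)$, $Y(0)=x$, and let $\tau(x)\in(0,\infty]$ be the first positive time at which it hits $\partial\Omega$.

\begin{Lemma}\label{L1}
For $x\in\Omega$ and $t<\tau$ we have $d(Y(t))\ge e^{-Ct}(1-t/\tau)\,d(x)$. If $\tau<\infty$, then $Y(\tau)\in\Gi$. On the open set $\{\tau<\infty\}$ the function $\tau$ is locally Lipschitz, and
\[
|\nabla\tau|\le e^{C\tau}\tau\,d^{-1},\qquad|N\times\nabla\tau|\le Ce^{C\tau}\tau^{5/4}d^{-3/4}.
\]
\end{Lemma}

\begin{proof}
Along $Y$ we have $\dot d=-\phi+O(d)$ and
\begin{equation}\label{s2}
\dot\phi\ge c|\nabla\phi|^2-C(|\phi|+d).
\end{equation}
Hence $\beta=\phi/d$ satisfies $\dot\beta\ge\beta^2-C(|\beta|+1)\ge(\beta-C_1)^2$ whenever $\beta\ge C_1$, for a suitable $C_1$. Since $\beta$ is finite on $[0,\tau)$, it follows that $\beta\le C_1+(\tau-t)^{-1}$. Therefore $e^{Ct}d(Y(t))/(\tau-t)$ is nondecreasing, the denominator being omitted if $\tau=\infty$. This is the first claim.

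Let $\tau<\infty$ and $\alpha=\phi(Y(\tau))$. Letting $t\to\tau$ in the monotone quantity gives
\begin{equation}\label{s3}
\alpha>0,\qquad d(Y(t))\le e^{C\tau}\alpha(\tau-t).
\end{equation}
Thus the hit is transversal, and $\tau$ is locally Lipschitz. Next, $\phi=\beta d\le Ce^{C\tau}\alpha$ and $\int_0^\tau\phi=d(x)+O(\int_0^\tau d)$, so $\int_0^\tau|\phi|\le Ce^{C\tau}\alpha$. The function $\phi(Y(t))$ is Lipschitz and ends positive, whence $\phi(x)\ge-C(\int_0^\tau|\phi|)^{1/2}$. Integration of \eqref{s2} now gives $\int_0^\tau|\nabla\phi|^2\le Ce^{C\tau}\alpha^{1/2}$.

For a.a.\ $x$, the field $U$ is differentiable at $Y(t)$ for a.a.\ $t$. Differentiating $d(Y(\tau(x),x))=0$, we find $\alpha\nabla\tau(x)=\xi(0)$, where $\dot\xi_i=\xi_j\partial_iU_j$ and $\xi(\tau)=N(Y(\tau))$. So $|\xi|\le e^{A\tau}$, and \eqref{s3} gives the bound on $\nabla\tau$. Since $\nabla N$ is symmetric, near $\partial\Omega$ we have
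\[
\ddt(N\times\xi)=(\xi\cdot N)\,N\times\nabla(U\cdot N)+O(|N\times\xi|).
\]
Away from $\partial\Omega$ this derivative is $O(d^{1/4}|\xi|)$. By Gronwall's lemma, \eqref{s1}, and \eqref{s3},
\[
|N\times\xi(0)|\le Ce^{C\tau}\int_0^\tau\big(|\nabla\phi|+d^{1/4}\big)\le Ce^{C\tau}\tau^{1/2}\alpha^{1/4}.
\]
Divide by $\alpha$ and use \eqref{s3} at $t=0$.
\end{proof}

\subsection{Equation of continuity}

Set $k=K/\nu$ and $\Phi(s)=K(p(e^{s/K})-p(1))$, so that $\Phi(0)=0$ and $\Phi'=1+O(1/K)$ on bounded sets. Given $U\in\mathcal U_A$ and $G$ with $\|G\|_\infty+[G]\le C_0$, we solve
\begin{equation}\label{s4}
U\cdot\nabla s+k\Phi(s)=kG,\qquad s|_{\Gi}=0
\end{equation}
along streamlines, taking the unique bounded solution if $\tau=\infty$. We put $r=e^{s/K}$ and $q=\Phi(s)$. Then $|q|\le\|G\|_\infty$, and $s$ is continuous on $\Omega\cup\Gi\cup\Go$. On $\Omega\cup\Go$, it increases strictly when a positive constant is added to $G$. By transversality, $s(x)$ depends continuously on $(U,G)$ under uniform convergence.

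Differentiating the ordinary differential equation gives
\begin{equation}\label{s5}
\nabla q(x)=\int_0^\tau k\,e(t)\,\nabla_x\big(G(Y(t,x))\big)\,{\rm d}t+k\,e(\tau)\,G(Y(\tau))\,\nabla\tau,
\end{equation}
where $e(t)=\Phi'(s(x))\exp\big(-k\int_0^t\Phi'(s(Y))\big)=e^{-kt}+O(K^{-1}e^{-kt/2})$. The last term is absent if $\tau=\infty$. To justify \eqref{s5}, smooth $G$, replace $\tau$ by $\min\{\tau,T\}$, and pass to the limit with the bounds below.

We have $|\nabla_xY|\le e^{At}$ and $\int_0^\tau ke^{-kt/4}(1-t/\tau)^{-3/4}\,{\rm d}t\le C_0$. Thus Lemma \ref{L1} yields
\begin{equation}\label{s6}
\begin{gathered}
\int_0^\tau ke^{-kt/2}|\nabla_x(G(Y))|\,{\rm d}t\le C_0[G]\,d^{-3/4},\\
ke^{-k\tau/2}|\nabla\tau|\le C_0d^{-1},\qquad ke^{-k\tau/2}|N\times\nabla\tau|\le CK^{-1/4}d^{-3/4}.
\end{gathered}
\end{equation}
Moreover, $s=\int_0^\tau ke^{-kt}G(Y)\,{\rm d}t+O(1/K)$ and $\tau\ge d/C$. Consequently
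\begin{equation}\label{s7}
\|q\|_*\le C_0,\qquad|q-G|\le C\big(K^{-1/4}+e^{-Kd/C}\big).
\end{equation}

\subsection{The Lam\'e system}

For $q\in L^2$, define $\cL q\in H^1_0$ by $\Div\bS(\nabla\cL q)=\nabla q$, and put $\cT q=q-\nu\Div\cL q$. The function $\cT q$ is harmonic, $\cT1=1$, and $\cT$ is symmetric, because
\[
\io q'(q-\cT q)=\nu\,a(\cL q,\cL q').
\]
By \eqref{m0} and the solvability of the divergence equation, $c\|q\|_2^2\le\nu a(\cL q,\cL q)\le\|q\|_2^2$ if $\langle q\rangle=0$. Hence
\begin{equation}\label{s8}
\|\cT q\|_2\le(1-c)\|q\|_2\quad\mbox{if }\langle q\rangle=0 .
\end{equation}

The Green matrix of the Lam\'e system satisfies $|\nabla_x^i\nabla_y^j\mathcal G(x,y)|\lesssim|x-y|^{-1-i-j}$ up to the boundary \cite{So}. Let $\theta_x$ be a radial mollifier centered at $x$, of radius comparable with $d(x)$ and supported well inside $\Omega$. By symmetry and the mean value property,
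\begin{equation}\label{s9}
\nabla\cT q(x)=\io\cK_x(y)q(y)\,{\rm d}y,\qquad\cK_x=-\cT\nabla\theta_x,\qquad|\cK_x(y)|\lesssim\big(d(x)+|x-y|\big)^{-4}.
\end{equation}
The bound follows near $x$ from harmonicity and $\|\cK_x\|_2\lesssim d(x)^{-5/2}$, and elsewhere from the bound on $\mathcal G$. The next lemma is a partial Schauder estimate, cf.\ \cite{DK}.

\begin{Lemma}\label{L2}
Let $q$ be locally Lipschitz in $\Omega$.
\begin{itemize}
\item[\rm(i)] $|\nabla\cL q|+d^{-1/4}|N\times\nabla\cL q|\le C_0\|q\|_*$.
\item[\rm(ii)] If $|q|\le1$ and $|N\times\nabla q|\le1+\varepsilon d^{-3/4}$, then $|\nabla\cT q|\le C_0\big(\log(2+1/d)+\varepsilon d^{-3/4}\big)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Away from the boundary these are interior estimates. Let $\ell=d(x)$ be small, and let $x'\in\partial\Omega$ be the point nearest to $x$. Define $\Psi$ by $\Psi''(t)=q(x'+tN(x'))$ and $\Psi(0)=\Psi'(0)=0$, and cut it off smoothly at a fixed small value of $t$. The function $q_0=\Delta(\Psi(d))$ satisfies
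\[
\cL q_0=\nu^{-1}\nabla(\Psi(d)),\qquad\cT q_0=0 .
\]
Since $\nabla^2\Psi(d)=\Psi''N\otimes N+\Psi'\nabla N$, both conclusions hold for $q_0$.

Let $q_1=q-q_0-(q-q_0)(x)$. Near $\partial\Omega$, $q_0=\Psi''(d)+\Psi'(d)\Delta d$, and the last term is Lipschitz. Integrating $\nabla q$ along level surfaces of $d$, we get
\[
|q_1(y)|\lesssim|y-x|\big(1+\varepsilon d(y)^{-3/4}\big),
\]
where in case (i) we normalize $\|q\|_*=1$ and take $\varepsilon=1$. Also $\int_{|y-x|<t}d^{-3/4}\lesssim t^3(t+\ell)^{-3/4}$. Now (ii) follows from \eqref{s9} by summation over dyadic shells.

For (i), $\nabla\cL q_1(x)$ is the integral of $q_1$ against a kernel of size $|x-y|^{-3}$. The tangential $x$--derivatives of $\mathcal G$ vanish at $x'$, so the kernel of $N\times\nabla\cL$ is bounded by $|x-y|^{-3}\min\{1,\ell/|x-y|\}$. The two dyadic sums are $O(1)$ and $O(\ell^{1/4})$, respectively.
\end{proof}

We also need $\cT$ in the half--space $\{x_3>0\}$. By symmetry, it annihilates the orthogonal complement of the harmonic functions. If $q=\partial_3\chi$ with $\chi$ harmonic, substitution shows that $\cL q=(\mu+\nu)^{-1}x_3\nabla\chi$. Thus $\cT$ is $\kappa=\mu/(\mu+\nu)<1$ times the harmonic Bergman projection. Its kernel is $-2\kappa\,\partial_3\mathcal P(\bar x-\bar y,x_3+y_3)$, where $\mathcal P$ is the Poisson kernel and the bar denotes the first two coordinates.

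Let $\cK_\infty(y)$ be the $x$--gradient of this kernel at $x=e_3$. Suppose $\gamma$ is harmonic in $\{y_3>b\}$, $b\ge0$, with finite $C^{1/4}$ seminorm. Poisson's formula on each horizontal plane gives
\begin{equation}\label{s10}
\int_{y_3>b}\cK_\infty\gamma\,{\rm d}y=-2\kappa\int_b^\infty\partial_3\nabla\gamma\big((1+2t)e_3\big)\,{\rm d}t=\kappa\,\nabla\gamma\big((1+2b)e_3\big).
\end{equation}

\subsection{The fixed point argument}

For $0<\eta\le1$, let $\mathcal C$ consist of the triples $(U,g,h)$ such that
\[
U\in\mathcal U_A,\qquad\Delta g=0,\quad[g]\le1,\quad\|g\|_2\le\eta,\qquad[h]\le\eta^2,\qquad\langle g\rangle=\langle h\rangle=0 .
\]
This set is convex and compact in $C(\overline\Omega)$. Given such a triple, solve \eqref{s4} with $G=\Pi+g+h+c_*$. The constant $c_*$ is chosen so that
\begin{equation}\label{s11}
\int_{\Go}(r-1)\up=0\ \mbox{ for open flows},\qquad\io(r-1)=0\ \mbox{ for closed flows}.
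\end{equation}
Since $G\ge0$ implies $r\ge1$ and $G\le0$ implies $r\le1$, there is a unique such constant for which $G$ has a zero. In particular, $\|G\|_\infty\le C_0$.

\begin{Lemma}\label{L3}
If $\eta$ and $1/K$ are small in terms of $A$, then $[\cT(q-\Pi)]\le1$.
\end{Lemma}

\begin{proof}
Consider sequences $\eta\to0$, $K\to\infty$, and points $x_n\in\Omega$ with $\ell=d(x_n)$. It suffices to show that $\limsup\ell^{3/4}|\nabla\cT(q-\Pi)(x_n)|\le\kappa$. By \eqref{s7}, $\|q-\Pi-c_*\|_2\to0$, so only the case $\ell\to0$ needs attention.

Extend $U$ and $g$ to $\mathbb R^3$ with comparable Lipschitz and $C^{1/4}$ norms. Write $q-\Pi=q^\sharp+q^\flat$, where
\[
q^\sharp(x)=\int_0^{\tau(x)}ke^{-kt}\big[g(Y(t,x))-g(Y(t,x_n))\big]\,{\rm d}t .
\]
Compare $\nabla q^\sharp$ with \eqref{s5}. The difference consists of the contributions of $\Pi$, of $h$, of $e(t)-e^{-kt}$, and of the terms with $\nabla\tau$. By \eqref{s6},
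\[
|q^\flat|\le C,\qquad|N\times\nabla q^\flat|\le C+C(\eta^2+K^{-1/4})\,d^{-3/4}.
\]
Lemma \ref{L2}(ii) shows that $\ell^{3/4}\nabla\cT q^\flat(x_n)\to0$.

Use coordinates $x=x_n'+\ell y$, where $x_n'$ is the boundary point nearest to $x_n$, rotated so that $N(x_n')=e_3$. With $t=\beta/k$,
\[
\ell^{3/4}\nabla\cT q^\sharp(x_n)=\int_0^\infty e^{-\beta}J_n(\beta)\,{\rm d}\beta,\qquad J_n(\beta)=\int_{\{\tau>t\}}\ell^4\cK_{x_n}\gamma_n\,{\rm d}y,
\]
where $\gamma_n(y)=\ell^{-1/4}[g(Y(t,x))-g(Y(t,x_n))]$. We have $|\gamma_n|\le Ce^{\beta/2}|y-e_3|^{1/4}$, and so $|J_n(\beta)|\le Ce^{\beta/2}$. By Fatou's lemma it is enough to prove $\limsup|J_n(\beta)|\le\kappa$ for fixed $\beta$. We may pass to subsequences.

The rescaled Lam\'e solutions that define $\cK_{x_n}$ converge weakly to the half--space solution. Hence the harmonic functions $\ell^4\cK_{x_n}$ converge to $\cK_\infty$ locally uniformly in $\{y_3>0\}$. Since $t\to0$, we have $\nabla_xY(t',\cdot)=\mathbb I+o(1)$ for $t'\le t$. Therefore, locally uniformly in $y$,
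\[
\ell^{-1}\min_{0\le t'\le t}d(Y(t',x))=y_3-b_n+o(1),\qquad b_n\ge0 .
\]
The set $\{\tau>t\}$ is the set where this minimum is positive. It thus converges to $\{y_3>b\}$, with $b=\lim b_n\in[0,\infty]$. If $b=\infty$, then $J_n\to0$.

Let $b<\infty$. The rescaled map $Y(t,\cdot)$ is asymptotically a translation, and $d(Y(t,x))\ge\ell(y_3-b+o(1))$. Hence $\gamma_n\to\gamma$, where $\gamma$ is harmonic in $\{y_3>b\}$ and $|\nabla\gamma|\le(y_3-b)^{-3/4}$. By dominated convergence and \eqref{s10}, $\lim|J_n|\le\kappa(1+b)^{-3/4}\le\kappa$.
\end{proof}

We now define a map on $\mathcal C$. Let $\Theta=\nu^{-1}(q-G-\langle q-G\rangle)$. By \eqref{s7}, $\|\Theta\|_4+\|r-1\|_4=o(1)$. Consider
\begin{equation}\label{s12}
-\Div\bS(\nabla\hat U)+\nabla\hat q=F:=r\,(f-R\hat U\cdot\nabla\hat U),\qquad\Div\hat U=\Theta,\qquad\hat U|_{\partial\Omega}=u_B .
\end{equation}
At $(r,\Theta,R)=(1,0,R_*)$, the linearization about $V$ is a compact perturbation of the Stokes isomorphism, and it is injective by nondegeneracy. The implicit function theorem gives a solution $\hat U=V+o(1)$ in $W^{1,4}$, depending continuously on $r,\Theta\in L^4$. In particular $\|F-F_0\|_4=o(1)$, where $F_0=f-R_*V\cdot\nabla V$.

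Let $z\in H^1_0$ solve $-\Div\bS(\nabla z)=F-F_0$. Then $z=o(1)$ in $W^{2,4}\subset C^{1,1/4}$. Set
\[
U^+=V+\cL(q-\Pi)+z,\qquad g^+=\cT(q-\Pi)-\langle q-\Pi\rangle,\qquad h^+=-\nu\Div z .
\]
By construction,
\begin{equation}\label{s13}
-\Div\bS(\nabla U^+)+\nabla q=F,\qquad q-\nu\Div U^+=\Pi+g^++h^++{\rm const}.
\end{equation}

We check that $(U^+,g^+,h^+)\in\mathcal C$. By \eqref{s7} and Lemma \ref{L2}(i), $U^+\in\mathcal U_{C_0}$; this fixes $A$. By Lemma \ref{L3}, $[g^+]\le1$. By \eqref{s8},
\[
\|g^+\|_2\le(1-c)\eta+C_0\eta^2+o(1)\le\eta
\]
once $\eta$ is fixed small enough.

For $h^+$, we work on balls centered at $x$ with radii comparable with $d=d(x)$. As $|\nabla\Theta|\le C/d$, interior estimates for the Stokes system bound the $L^4$ norm of $\nabla^2\hat U$ there by $C/d$, and give $|\nabla\hat U|\le Cd^{-3/4}$. The $L^4$ norm of $\nabla F$ is therefore at most $C/d$. So is that of $\nabla^2h^+$, since $\Delta h^+=\Div(F-F_0)$. Interpolating with $\|\nabla h^+\|_4=o(1)$, we obtain $|\nabla h^+(x)|\le o(1)\,d^{-3/4}$. Hence $[h^+]\le\eta^2$.

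The map is continuous. Indeed, uniform convergence of its arguments implies bounded pointwise convergence of $q$ and $r$, hence $L^2$ convergence of its values, and $\mathcal C$ is compact. Schauder's theorem provides a fixed point.

At the fixed point, \eqref{s13} and \eqref{p3} give $\Div U=\Theta$. So $U-\hat U$ solves the homogeneous Stokes problem, and $U=\hat U$. Thus the momentum equation holds. By \eqref{s4},
\[
\Div(rU)=-\nu^{-1}\langle q-G\rangle\,r .
\]
Integrate over $\{d>\varepsilon\}$ and let $\varepsilon\to0$. By \eqref{p3} and \eqref{s11}, $\langle q-G\rangle=0$, and the equation of continuity holds too. The bounds \eqref{m8} follow from \eqref{s7}. Finally, testing the momentum equation with $U-B$ and using $\Div(P(r)U)=-p(r)\Div U$ gives \eqref{m2} with equality. Theorem \ref{T1} is proved.

\section{Relative energy and relative energy inequality}\label{r}

Let $(\vr,u)$ be a weak solution. We set
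\[
\sigma=\vr-r,\qquad w=u-U,\qquad\pi=p(\vr)-p(r),\qquad j=\vr u-rU=\vr w+\sigma U,
\]
\[
D=a(w,w)+K\int_{\Go}H(\vr|r)\up+\|\sigma\|_2^2 .
\]

By a cut--off argument, Lipschitz fields vanishing on $\partial\Omega$ are admissible test functions in \eqref{p2}. Testing \eqref{p2} with $U-B$ and \eqref{m1} with $\frac12(|U|^2-|B|^2)$ turns \eqref{m2} into the same inequality with $U$ in place of $B$, and with the additional term $-K\io p(\vr)\Div U$ on the right.

The function $\psi=P'(r)-P'(1)$ is admissible in \eqref{m1}. To see this, take $\psi_\varepsilon(x)=\psi(x+\varepsilon N(x))$. We have $|\nabla\psi|\lesssim1/d$ and $U\cdot\nabla\psi=-p'(r)\Div U$. Hence $w\cdot\nabla\psi_\varepsilon\to w\cdot\nabla\psi$ in $L^2$, and
\[
U\cdot\nabla\psi_\varepsilon=(U\cdot\nabla\psi)(x+\varepsilon N)+O\big(\varepsilon/(d+\varepsilon)\big)\to U\cdot\nabla\psi\quad\mbox{in }L^2 .
\]
The boundary values converge boundedly on $\Gi\cup\Go$.

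Now use $H(\vr|r)=H(\vr|1)-\vr\psi+p(r)-p(1)$, the identity $\Div(p(r)U)=(p(r)-rp'(r))\Div U$, and the steady momentum equation tested with $w$. We arrive at the relative energy inequality in the form of \cite{FN,FGS}:
\begin{align*}
\ddt\cE+a(w,w)+K\int_{\Go}H(\vr|r)\up\le&-R\io\vr\,w\cdot\nabla U\cdot w-K\io\big(\pi-p'(r)\sigma\big)\Div U\\
&+\io\sigma w\cdot\big(f-RU\cdot\nabla U-K\nabla P'(r)\big).
\end{align*}
By \eqref{m4} and \eqref{m8},
\begin{equation}\label{r1}
\ddt\cE+D+R\io\vr\,w\cdot\nabla U\cdot w\lesssim K\io\big(K^{-1/4}+e^{-cKd}\big)\sigma\pi+\|\sigma\|_2\sqrt D,
\end{equation}
\begin{equation}\label{r2}
K\|\sigma\|_2^2\lesssim\cE\lesssim D+K\io\sigma\pi .
\end{equation}

The perturbation itself satisfies
\begin{align}
\ddt\io\sigma\psi&=\io j\cdot\nabla\psi-\ib\sigma\psi\up\qquad(\psi\in H^1),\label{r3}\\
R\,\partial_tj+\Div\mathbb F+K\nabla\pi&=\Div\bS(\nabla w)+\sigma f,\label{r4}
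\end{align}
where $\mathbb F=R(\vr w\otimes w+\vr w\otimes U+\vr U\otimes w+\sigma U\otimes U)$. Note that $\sigma=0$ on $\Gi$, and that
\begin{equation}\label{r5}
\|j\|_2^2+K\ib\sigma^2|\up|\lesssim D .
\end{equation}

\section{Pressure estimates}\label{o}

The following estimate takes the place of the sign condition on the divergence used in \cite{FGS}. It assumes no bound on the energy.

\begin{Proposition}\label{P}
Let $M>0$. There are $C$, $K_1$, and $c>0$, the latter not exceeding the constant in \eqref{r1}, with the following property. If $K\ge K_1$, $I=(t_1-1,t_1+2)$, and $D_I:=\int_ID\le M$, then
\begin{equation}\label{o1}
K\int_{t_1}^{t_1+1}\!\!\io\sigma\pi\le CD_I,\qquad K\int_{t_1}^{t_1+1}\!\!\io e^{-cKd}\sigma\pi\le CK^{-1/2}D_I .
\end{equation}
\end{Proposition}

The proof occupies this section. Constants may depend on $M$. Fix $\vt\in C_c^\infty(I)$ with $0\le\vt\le1$ and $\vt=1$ on $(t_1,t_1+1)$. Let $m$ be the mean of $\sigma$ over $I\times\Omega$, and put $\vs=\sigma-m$. By \eqref{r3} with $\psi=1$ and \eqref{r5},
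\begin{equation}\label{o2}
m^2\lesssim D_I,\qquad K\sup_I\langle\vs\rangle^2\lesssim D_I .
\end{equation}
For closed flows $m=0$, and Sections \ref{oa} and \ref{od} are not needed. For open flows, fix a nonzero function $0\le\zeta\in C_c^\infty(\Go)$. Extend $\zeta$ and $\up$ as constants along the normals near $\partial\Omega$, and cut $\zeta$ off within that neighbourhood.

\subsection{A rough bound on the mean density}\label{oa}

Test \eqref{r3} with $\vt^2\zeta\,(1-d/l)^+$, where $l$ is small. Since $U\cdot N=-\up+O(d)$ and $\int_{d<l}|w|/l\lesssim\sqrt{lD}$, we get
\[
\Big|\frac1l\int_I\vt^2\int_{d<l}\sigma\zeta\up\Big|\lesssim l+\sqrt{lM}+\sqrt{M/K}.
\]
For $l=l(M)$ small and $K$ large, a weighted average of $\vr$ over the layer is therefore close to $1$. Hence $\int_I\io\vr$ and $\int_I\io(\overline\vr-\vr)$ are both $\gtrsim l$. Thus $\vr_m:=1+m$ and $r+m$ lie in a compact subset of $(0,\overline\vr)$ that depends only on $M$.

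\subsection{The pressure in the bulk}

Set $\varpi=p(\vr)-p(r+m)$, $\Lambda=\sqrt D+|m|$, and
\[
\chi=e^{-cKd},\qquad Q=K\io\vs\varpi,\qquad X=K\io\chi\vs\varpi,
\]
with a small $c>0$ specified in Section \ref{od}. We have $\vs^2\lesssim\vs\varpi$ and $|\varpi|\lesssim|\vs|+\vs\varpi$. Moreover, $K(\pi-\varpi)$ differs from a constant by $O(|m|)$.

Let $\cB g$ be the velocity in the Stokes problem with zero force, zero boundary values, and $\Div\cB g=g-\langle g\rangle$. For $1<q<\infty$, Stokes theory \cite[Chapter IV]{Ga} shows that $\cB:L^q\to W^{1,q}_0$ and its adjoint $\cB^*:L^q\to W^{1,q}$ are bounded. For smooth $\chi_1,\chi_2$, put
\[
\varphi=\chi_2\,\cB(\chi_1\vs),\qquad\Psi=\cB^*(\chi_2j).
\]
We test \eqref{r4} with $\vt^2\varphi$. This is justified by regularizing $\vs$ in time and space. The divergences converge boundedly a.e., which suffices for the integrable pressure, and $\partial_t\varphi\in L^2(I;L^2)$ by \eqref{r3}. We obtain
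\begin{align}
K\int_I\vt^2\io\varpi\Div\varphi=&-R\int_I\vt^2\Big[\io j\cdot\nabla(\chi_1\Psi)-\ib\sigma\chi_1\Psi\up+\io\vr w\otimes w:\nabla\varphi\Big]\nonumber\\
&+O\Big(\int_I\vt\Lambda\|\nabla\varphi\|_2\Big).\label{o3}
\end{align}

First take $\chi_1=\chi_2=1$. Then
\[
\|\nabla\varphi\|_2\lesssim\|\vs\|_2\lesssim\sqrt{Q/K},\qquad K\io\varpi\Div\varphi=Q+O\big(|\langle\vs\rangle|(\sqrt{KQ}+Q)\big).
\]
The boundary term in \eqref{o3} is $O(K^{-1/2}D)$, and the convective term is $O(D\|\vs\|_2)$. Absorbing the terms with $Q$ and using \eqref{o2}, we find
\begin{equation}\label{o4}
\int_I\vt^2Q\lesssim\Big|\int_I\vt^2\io j\cdot\nabla\cB^*j\Big|+K\sup_I\langle\vs\rangle^2+\Big(K^{-1/2}+\sup_I\|\vs\|_2\Big)D_I\lesssim D_I .
\end{equation}

\subsection{The pressure in the boundary layer}

Next take $\chi_1=\chi$. With $l=K^{-2/7}$, let $\chi_2$ be a standard cut--off equal to $1$ for $d<l$ and to $0$ for $d>2l$. The trace theorem on level surfaces of $d$ gives
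\begin{equation}\label{o5}
\|\sqrt\chi\,g\|_2\lesssim K^{-1/2}\|g\|_{W^{1,3/2}},\qquad\|\chi g\|_1\lesssim K^{-1}\|g\|_{W^{1,1}}.
\end{equation}
By duality, $\|\cB(\chi\vs)\|_3\lesssim K^{-1}\sqrt X$ and $\|\cB(\chi\vs)\|_{24}\lesssim K^{-1}$. Since $\|\nabla\cB(\chi\vs)\|_{24}\lesssim1$, the Gagliardo--Nirenberg inequality gives $\|\cB(\chi\vs)\|_\infty\lesssim K^{-7/8}$. Also $|\langle\chi\vs\rangle|\lesssim K^{-1}\min\{1,\sqrt X\}$.

We expand
\[
\Div\varphi=\chi_2\chi\vs-\chi_2\langle\chi\vs\rangle+\nabla\chi_2\cdot\cB(\chi\vs).
\]
The function $(1-\chi_2)\chi$ is exponentially small, and $\|\nabla\chi_2\|_6\lesssim l^{-5/6}$. Therefore
\[
\Big|K\io\varpi\Div\varphi-X\Big|\lesssim l^{-5/6}K^{-1/2}\sqrt{QX}+l^{-1}K^{-7/8}Q\lesssim K^{-11/42}\sqrt{QX}+K^{-11/21}Q .
\]

On the right of \eqref{o3}, write $j=\vr w+\vs U+mU$. Then
\[
\|\Psi\|_{H^1}\lesssim\|\chi_2j\|_2\lesssim l\sqrt D+\sqrt{Q/K}+\sqrt l\,|m| .
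\]
We use Hardy's inequality and \eqref{o5} for $\vr w$, inequality \eqref{o5} for $\vs U$, integration by parts for $mU$, and \eqref{r5} on the boundary. This gives
\[
\Big|\io j\cdot\nabla(\chi\Psi)-\ib\sigma\chi\Psi\up\Big|\lesssim\big(\sqrt{D/K}+\sqrt X+|m|\big)\|\Psi\|_{H^1}.
\]
Finally, $\|\nabla\varphi\|_2\lesssim\|\chi\vs\|_2\lesssim K^{-1/2}\min\{1,\sqrt X\}$. So the convective term is bounded by
\[
\|w\|^2_{L^4(d<2l)}K^{-1/2}\lesssim l^{1/6}K^{-1/2}D\le K^{-11/21}D .
\]
We absorb $X$ by Young's inequality, and we estimate $|m|\,\|\Psi\|_{H^1}\le K^{-1/21}m^2+K^{1/21}\|\Psi\|_{H^1}^2$. Together with \eqref{o4}, this yields
\begin{equation}\label{o6}
\int_I\vt^2X\lesssim K^{-11/21}D_I+K^{-1/21}m^2 .
\end{equation}
What matters is that $11/21>1/2$.

\subsection{The density at the outlet}\label{od}

On the support of $\zeta$ define
\[
b=\frac{\nu\up}{\vr_mp'(\vr_m)},\qquad\psi=\zeta e^{-Kd/b},\qquad\varphi=\frac{\vr_mb}{\nu K}(\zeta-\psi)N .
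\]
Choose the constant $c$ in $\chi$ below $1/(2\max b)$; this can be done independently of $\zeta$. Then $\varphi=0$ on $\partial\Omega$, $|\varphi|\lesssim1/K$, $|\nabla\psi|\lesssim\chi/d$, and
\[
U\cdot\nabla\psi=\frac{K\vr_mp'(\vr_m)}\nu\,\psi+O(\chi),\qquad\nabla\varphi=\frac{\vr_m}\nu\,\psi\,N\otimes N+O(1/K).
\]
In particular, $\theta_K:=K(\vr_m\psi-\nu\Div\varphi)$ is bounded. By \eqref{m0},
\[
a(w,\varphi)=\vr_m\io\psi\Div w+O(K^{-1}\sqrt D).
\]

Let $\mathcal R=X+K^{-1}(D+\Lambda+\sqrt Q)$. Since $\vr=\vr_m+\vs+O(1/K)$, we have
\[
\io\vr w\cdot\nabla\psi=-\vr_m\io\psi\Div w+O(\mathcal R).
\]
Furthermore,
\begin{gather*}
m\io U\cdot\nabla\psi=m\ib\zeta\up+O(|m|/K),\qquad\io\chi|\vs|\lesssim K^{-1}\sqrt Q,\\
\io|\mathbb F|\,|\nabla\varphi|\lesssim K^{-1}(D+\Lambda+\sqrt Q).
\end{gather*}
Thus \eqref{r3} tested with $\psi$ and \eqref{r4} tested with $\varphi$ read
\begin{align*}
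\ddt\io\sigma\psi&=-\vr_m\io\psi\Div w+\frac{K\vr_m}\nu\io\psi\,p'(\vr_m)\vs-\ib(\sigma-m)\zeta\up+O(\mathcal R),\\
R\ddt\io j\cdot\varphi&=-\vr_m\io\psi\Div w+\frac{K\vr_m}\nu\io\psi\,\varpi-\frac1\nu\io\varpi\theta_K+O(\mathcal R).
\end{align*}
We have $|\varpi-p'(\vr_m)\vs|\lesssim\vs\varpi+|\vs|/K$. The first two terms on the right therefore cancel upon subtraction, and
\begin{equation}\label{o7}
\ib(\sigma-m)\zeta\up=\frac1\nu\io\varpi\theta_K+\ddt J+O(\mathcal R),\qquad|J|\lesssim K^{-1}(\Lambda+\sqrt Q).
\end{equation}

Integrate \eqref{o7} against $\vt^2$. By \eqref{r5}, \eqref{o4}, \eqref{o6}, and $D_I\le M$,
\[
|m|\lesssim\sqrt{D_I/K}+K^{-1/21}m^2 .
\]
As $|m|\le\overline\vr$, the last term can be absorbed, and
\begin{equation}\label{o8}
Km^2\lesssim D_I .
\end{equation}
In particular $m$ is small, so $\sigma\pi\lesssim\vs\varpi+m^2$. Now \eqref{o1} follows from \eqref{o4}, \eqref{o6}, and \eqref{o8}. Proposition \ref{P} is proved.

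\section{Convergence via relative energy}\label{c}

We prove Theorem \ref{T2}.

\subsection{An absorbing set}

Take $B$ as in \eqref{L}. By \eqref{m8}, $D$ is bounded by a multiple of $1+a(u-B,u-B)+K\int_{\Go}H(\vr|1)\up$, and $E\lesssim1+\cE$. Since $\vr\le\overline\vr$, inequality \eqref{m2} yields
\begin{equation}\label{c1}
\ddt E+D/C_1\le C_1 .
\end{equation}
We use a one--sided continuous representative of $E$. Consider $I=(t,t+3)$. If $D_I>C_1(3C_1+1)$, then $E(t+3)\le E(t)-1$. Otherwise, Proposition \ref{P} and \eqref{r2} bound $E$ by a fixed constant at some time in $I$, and \eqref{c1} gives $E(t+3)\le C_2$. In both cases
\[
E(t+3)\le\max\{E(t)-1,\,C_2\}.
\]
Hence $E\le C$ for $t\ge t_0=C(1+E_0)$. By \eqref{c1} again,
\[
\mathcal A(t):=\sup_{s\ge t}\int_s^{s+1}D\le M\quad\mbox{for }t\ge t_0,
\]
where $M$ is independent of the solution and of $K,R$.

Suppose $\mathcal A(t-2)\le M$. Proposition \ref{P} and \eqref{r2} provide a time in $(t-1,t)$ at which $\cE\lesssim\mathcal A(t-2)$. Integrating \eqref{r1} from that time, we get
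\begin{equation}\label{c2}
\cE(t)\lesssim\mathcal A(t-2).
\end{equation}
It therefore suffices to find $T$ and $K_0$ such that, under \eqref{m7},
\begin{equation}\label{c3}
\mathcal A(t)\le M\quad\Longrightarrow\quad\mathcal A(t+T)\le\tfrac12\mathcal A(t).
\end{equation}

\subsection{Normalized perturbations}

Suppose that \eqref{c3} fails for all $T$ and $K_0$. After time shifts, we obtain parameters $K=K_n\to\infty$, $R=R_n\to R_*$, solutions on $(-n,\infty)$, and numbers $0<\delta_n\le\sqrt M$ such that
\begin{equation}\label{c4}
\sup_{s\ge-n}\int_s^{s+1}D\le\delta_n^2,\qquad\int_0^1D\ge\tfrac12\delta_n^2 .
\end{equation}
We pass to subsequences freely, assume $\delta_n\to\delta\ge0$, and set
\[
v_n=w/\delta_n,\quad j_n=j/\delta_n,\quad z_n=\sqrt K\sigma/\delta_n,\quad e_n=\cE/\delta_n^2,\quad D_n=D/\delta_n^2 .
\]
By \eqref{c2} and \eqref{r2}, $e_n$ and $\|z_n\|_2$ are uniformly bounded for $t\ge3-n$. In particular, $\vr\to1$ in $L^\infty_tL^q$ for every finite $q$, and $j_n-v_n\to0$ in $L^2_{\rm loc}L^2$. Also $v_n\rightharpoonup v$ in $L^2_{\rm loc}(\mathbb R;H^1_0)$. If $R_*>0$, then $v\in L^\infty(\mathbb R;L^2)$.

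Write $b_W(v)=\io v\cdot\nabla W\cdot v$. Since $\vr\nabla U\to\nabla V$ in $L^\infty_tL^2$, inequalities \eqref{r1} and \eqref{o1} give
\begin{equation}\label{c5}
\ddt e_n+D_n+R_*b_V(v_n)\le\varepsilon_n(t),\qquad\sup_{s\ge3-n}\int_s^{s+1}|\varepsilon_n|\to0 .
\end{equation}
Moreover, $|\pi-\sigma|\lesssim\sigma\pi+|\sigma|/K$. So \eqref{r3}, \eqref{r4}, and \eqref{o1} yield the acoustic system
\begin{equation}\label{c6}
K^{-1/2}\partial_tz_n+\Div j_n=0,\qquad R\,\partial_tj_n+\sqrt K\,\nabla z_n=F_n,
\end{equation}
with $F_n$ bounded in $L^1_{\rm loc}(\mathbb R;H^{-3})$. Consequently $\Div v=0$, and the weak limit $z$ of $z_n$ depends on $t$ only.

\subsection{Acoustic waves produce no energy}

Let $R_*>0$. We claim that, for every solenoidal $W\in H^1_0$,
\begin{equation}\label{c7}
b_W(v_n)\to b_W(v)\quad\mbox{in }\mathcal D'(\mathbb R).
\end{equation}
The argument is the local method of Lions and Masmoudi \cite{LM}. As $v_n\otimes v_n$ is bounded in $L^1_{\rm loc}L^2$, we may assume $W\in C_c^\infty(\Omega)$. By \eqref{c6} and the Aubin--Lions lemma,
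\begin{equation}\label{c8}
\curl j_n\to\curl v\quad\mbox{in }L^2_{\rm loc}(\mathbb R;H^{-4}).
\end{equation}
Let $J,Z,F$ be spatial mollifications of $j_n,z_n,F_n$ at a fixed small scale. On the support of $W$,
\[
\Div(J\otimes J)=\curl J\times J+\nabla\Big(\frac{|J|^2}2-\frac{Z^2}{2R}\Big)+K^{-1/2}\Big(\frac{ZF}R-\partial_t(ZJ)\Big).
\]
The gradient is annihilated by $W$, the last term tends to zero in distributions, and the first term converges by \eqref{c8}. This proves \eqref{c7} for the mollified fields. The mollification error is uniformly small, because $v_n$ is bounded in $L^2_{\rm loc}H^1_0$ and $j_n-v_n\to0$.

By \eqref{c7}, we may pass to the limit in \eqref{r4} with solenoidal test functions. Thus $v$ is a weak solution of \eqref{m5} on $\mathbb R\times\Omega$, with the parameter $\delta=\lim\delta_n$.

\subsection{Under hypothesis (S) the limit vanishes}

Assume (S). If $\delta=0$, then $v$ is a bounded entire solution of the linearized problem, and $v=0$ by (S1). Let $\delta>0$. To apply (S2) we must verify \eqref{m6}, which takes three steps.

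\medskip\noindent{\bf Step 1: Strong convergence of the velocity.} For each $\varepsilon>0$ there is $C_\varepsilon$ such that
\begin{equation}\label{c9}
\|\Div y\|_{H^{-1}}\le\varepsilon\big(\|\nabla y\|_2+\|g\|_2\big)+\frac{C_\varepsilon}{1+|\omega|}\big(\|i\omega g+\Div y\|_{H^{-3}}+\|i\omega R_*y+\nabla g\|_{H^{-3}}\big)
\end{equation}
for all $\omega\in\mathbb R$ and all complex $y\in H^1_0$, $g\in L^2$. If not, a normalized sequence of counterexamples has a weak limit $(y,g)$ with $\Div y\ne0$. If $|\omega|\to\infty$ along the sequence, then $y=0$. If $\omega\to0$, then $\Div y=0$. In the remaining case, $\nabla g=-i\omega R_*y\in H^1_0$ and $-\Delta g=R_*\omega^2g$, so $y=0$ by (S3). Each case is contradictory.

Let $\vt\in C_c^\infty(\mathbb R)$. Apply \eqref{c9} to the Fourier transforms in time of $\vt v_n$ and $\vt z_n$ at the frequency $\xi$, with $\omega=\xi/\sqrt K$. By \eqref{c6}, each of the two residuals is the sum of a term $(1+|\omega|)\,o(1)$, with $o(1)\to0$ in $L^2_\xi H^{-3}$, and a term that is $O(K^{-1/2})$ in $L^\infty_\xi H^{-3}$. Since
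\[
\int_{\mathbb R}K^{-1}\big(1+|\xi|/\sqrt K\big)^{-2}\,{\rm d}\xi=2K^{-1/2},
\]
Plancherel's theorem gives $\Div v_n\to0$ in $L^2_{\rm loc}H^{-1}$. A field in $H^1_0$ is determined by its divergence and its curl. Hence \eqref{c8} and Ehrling's lemma imply that $v_n\to v$ and $j_n\to v$ in $L^2_{\rm loc}L^2$.

\medskip\noindent{\bf Step 2: The mean density.} By \eqref{r3} and \eqref{r5}, $\langle z_n\rangle\to z$ locally uniformly in time. For closed flows $z=0$. For open flows, multiply \eqref{o7} by $\sqrt K/\delta_n$, on an arbitrary interval $I$. By \eqref{o4}, \eqref{o6}, and \eqref{o8}, the terms with $J$ and $\mathcal R$ tend to zero in $\mathcal D'(t_1,t_1+1)$. The functions $\sqrt K\varpi/\delta_n$ and $z_n-\sqrt Km/\delta_n$ have the same weak limit. Furthermore, $\theta_K\to-\nu\Div(\zeta\up N)$ boundedly in $\Omega$, and this limit has integral $\nu\ib\zeta\up$. The terms with $m$ cancel, and we obtain
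\[
\ib z_n\zeta\up\to z(t)\ib\zeta\up\quad\mbox{in }\mathcal D'(\mathbb R).
\]
By \eqref{r5} we may let $\zeta$ increase to the indicator function of $\Go$. Then \eqref{r3} with $\psi=1$ becomes
\[
|\Omega|\,z'=-z\int_{\Go}\up .
\]
Since $z$ is bounded on $\mathbb R$, it vanishes.

\medskip\noindent{\bf Step 3: The potential energy.} Divide the first inequality in \eqref{o4} by $\delta_n^2$. By Step 1, the first term on the right tends to $|\int\vt^2\io v\cdot\nabla\cB^*v|=0$. The second tends to zero by Step 2, and the third because $\sup_I\|\vs\|_2\lesssim K^{-1/2}$. Step 2 also gives $Km^2/\delta_n^2\to0$. Hence $K\delta_n^{-2}\io\sigma\pi\to0$ in $L^1_{\rm loc}(\mathbb R)$, and therefore $e_n\to\frac{R_*}2\|v\|_2^2$ in $L^1_{\rm loc}(\mathbb R)$.

\medskip
Passing to the limit in \eqref{c5} now gives \eqref{m6}. Thus $\delta v$ is a bounded entire Leray--Hopf solution, and $v=0$ by (S2).

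\subsection{Proof of Theorem \ref{T2}}

Under (E), compactness of the embedding $H^1_0\subset L^2$ gives
\begin{equation}\label{c10}
a(v,v)+R_*b_V(v)\ge c\,a(v,v)\quad\mbox{for a.a. }t,
\end{equation}
since $v$ is solenoidal. Under (S), \eqref{c10} holds because $v=0$.

For $0<\beta\le1$, write $\{g\}=\int_{3-n}^\infty e^{-\beta|t|}g\,{\rm d}t$. Split $V=B+W$, where $W\in H^1_0$ is solenoidal. By \eqref{L}, the quadratic form $\mathcal Q(y)=a(y,y)+R_*b_B(y)$ satisfies $\mathcal Q(y)\ge\frac34a(y,y)$. Weak convergence and \eqref{c7}, which is needed only if $R_*>0$, yield
\begin{align*}
\{a(v_n,v_n)+R_*b_V(v_n)\}&=\{a(v,v)+R_*b_V(v)\}+\{\mathcal Q(v_n-v)\}+o(1)\\
&\ge c\,\{a(v_n,v_n)\}+o(1).
\end{align*}
The tails of the time integrals are uniformly small by \eqref{c4}. Multiplying \eqref{c5} by $e^{-\beta|t|}$ and integrating, we obtain
\[
c\,\{D_n\}\le\beta\{e_n\}+o(1).
\]
On the other hand, \eqref{r2} and Proposition \ref{P}, summed over unit intervals, give
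\[
\{e_n\}\le C\{D_n\}+o(1).
\]
Neither $c$ nor $C$ depends on $\beta$. Choosing $\beta<c/C$, we conclude that $\{D_n\}\to0$. This contradicts \eqref{c4}.

Thus \eqref{c3} holds, $\mathcal A$ decays exponentially after the time $t_0$, and \eqref{c2} gives \eqref{m9}. The proof of Theorem \ref{T2}, and with it that of Corollary \ref{C1}, is complete.

\end{document}
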